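# Sharp topological phase transition of the SSH-Hubbard chain at every finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the repulsive Su-Schrieffer-Heeger (SSH)-Hubbard chain has a sharp topological transition in the thermodynamic limit at every finite temperature. For each mass $|m|<1$, the mixed state order parameter jumps from $\pi$ to $0$ at a unique interaction $U_c(\beta,m)$. The jump occurs where two parity strings decay at equal rates. At weak coupling there is exactly one critical temperature, with $\beta_c=U/(1-m^2)+O(U^3)$. We solve the case $m=0$ and find that the critical line tends to $U\approx4.54$ at low temperature, although the quantum critical point is $U=4$. We also prove the finite temperature bulk-boundary correspondence, with a decay length that diverges at the transition.

*Introduction.—* A quantum chain with finite-range interactions has an analytic free energy at every positive temperature [1]. An operator supported on the whole chain can nevertheless behave singularly. Huang and Diehl [2] found that the thermal average of Resta's twist operator [3] changes sign in the SSH-Hubbard chain at a finite temperature, which does not happen for free fermions [4]. Their evidence consists of Monte Carlo data for up to 32 cells and a domain wall estimate giving $\beta_c\propto U$.

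Huang, Pollmann and Diehl [5] have since shown, for locally purified matrix product states, that a quantized response changes only when the gap of a symmetry-twisted transfer matrix closes. Cai and Cheng [6] applied such matrices to thermal charge fluctuations, assuming no degeneracy beyond that forced by symmetry. We use the level crossing picture of these works. It does not by itself decide whether, where or how often a crossing occurs in a given Gibbs state. Moreover, the twist operator requires a gap at every twist angle.

In this Letter, we settle these questions for the model of Ref. [2] as the repulsion is varied, at any temperature and mass. To our knowledge, this is the first proof of the transition. It also gives the coefficient in the law $\beta_c\propto U$, and it shows that the thermal phase boundary need not approach the ground state one. All proofs are in the Supplemental Material.

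*The model and its order parameter.—* On a ring of $N$ cells with two-component fermions $\Psi_i=(\psi_{0,i},\psi_{1,i})^T$, let
$$
H=\sum_i\Big[\big(\tfrac12\Psi_{i+1}^\dagger(\sigma^z-i\sigma^x)\Psi_i+\text{h.c.}\big)+m\Psi_i^\dagger\sigma^z\Psi_i+U(\psi_{0,i}^\dagger\psi_{0,i}-\tfrac12)(\psi_{1,i}^\dagger\psi_{1,i}-\tfrac12)\Big].
$$
Throughout, $0<\beta<\infty$, $U\ge0$ and $(m,U)\ne(0,0)$. With $\hat n_i=\Psi_i^\dagger\Psi_i-1$, the order parameter is
$$
\phi_W=\operatorname{Im}\ln\langle T_X\rangle,\qquad T_X=e^{-\frac{2\pi i}{N}\sum_x x\,\hat n_x}. \tag{1}
$$
It equals $\pi$ in the topological phase and $0$ in the normal phase.

Set $c_{2i-1},c_{2i}=(\psi_{0,i}\pm i\psi_{1,i})/\sqrt2$, and define
$$
K_j=c_j^\dagger c_{j+1}+\text{h.c.},\qquad I_j=1+K_j,\qquad P_j=K_j^2 .
$$
Here $P_j$ projects onto single occupancy of bond $j$. Up to a constant and sign changes of the $c_j$,
$$
-H=\sum_j(t_jI_j+v_jP_j),\qquad (t_j,v_j)=\begin{cases}(|m|,U/2),&j\text{ odd (intracell)},\\(1,0),&j\text{ even (intercell)}.\end{cases} \tag{2}
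$$
A sign may remain on the hop that closes the ring. Our results hold for either sign.

*Topological phase transition mechanism.—* Let $Q=\sum_j(c_j^\dagger c_j-\frac12)$. Write $Z_N^+=\operatorname{Tr}[(-1)^Qe^{-\beta H}]$ for an open chain of $2N$ sites whose first and last bonds are intracell. Write $Z_N^-$ for the same trace with the two bond types exchanged. These are thermal versions of the even and odd string orders [7]. Put
$$
\Lambda_\pm=\lim_{N\to\infty}(Z_N^\pm)^{1/N}.
$$

**Theorem 1.** *The limits $\Lambda_\pm$ exist and are positive. Suppose that they differ, and let $\chi=\operatorname{sgn}(\Lambda_+-\Lambda_-)$. There is a positive, analytic, $2\pi$-periodic function $\Lambda(\theta)$, with $\Lambda(\pi)=\max\Lambda_\pm$, such that on the ring*
$$
\Big\langle e^{-i\sum_x a_0(x/N)\hat n_x}\Big\rangle=\chi^{\nu}\prod_{x=1}^N\frac{\Lambda(a_0(x/N))}{\Lambda(0)}\,\big[1+O(1/N)\big] \tag{3}
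$$
*for every real Lipschitz profile with $a_0(1)-a_0(0)=2\pi\nu$, $\nu\in\mathbb Z$. In particular,*
$$
\langle T_X\rangle=\chi\,e^{-\kappa N}\big[1+O(1/N)\big],\qquad \kappa=\int_0^{2\pi}\frac{d\theta}{2\pi}\ln\frac{\Lambda(0)}{\Lambda(\theta)}. \tag{4}
$$

The chain is thus topological when the intercell string decays more slowly than the intracell one. The sign depends only on the winding of the profile, as Ref. [2] observed numerically.

The function $\Lambda(\theta)$ is the leading eigenvalue of a self-adjoint transfer operator with twist $\theta$. The main step of the proof shows that a level crossing is possible only at $\theta=\pi$. There the leading eigenvector is even or odd under particle-hole conjugation. This parity is the sign that the eigenvector acquires when $\theta$ winds once.

*Phase diagram of the SSH-Hubbard model.—* Correlation inequalities show that the two strings cross only once.

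**Theorem 2.** *For every $\beta$ and $|m|<1$ there is a unique $U_c(\beta,m)\in(0,\infty)$ at which $\Lambda_+=\Lambda_-$. For all sufficiently large $N$,*
$$
\phi_W=\begin{cases}\pi,&U<U_c(\beta,m),\\0,&U>U_c(\beta,m).\end{cases}
$$
*The function $U_c$ is continuous, and strictly decreasing in $|m|$. For $|m|\ge1$ and $U>0$, one has $\phi_W=0$ for all large $N$.*

The next theorem locates the critical surface.

**Theorem 3.** *Fix $|m|<1$.*

*(a) As $\beta\to0$, $U_c=(1-m^2)\beta+O(\beta^3)$.*

*(b) If $\eta=|m|+U/2<1$, the chain is topological whenever $\tanh^2[\beta(1-\eta)/2]>\eta$.*

*(c) For all sufficiently small $U>0$ there is exactly one critical temperature. The chain is normal above it and topological below it, and*
$$
\beta_c=\frac{U}{1-m^2}+O(U^3). \tag{5}
$$

*(d) At $m=0$, the rates $\Lambda_\pm$ are determined by the explicit series (S13), and*
$$
\lim_{\beta\to\infty}U_c(\beta,0)=\frac4{k_*}\approx4.54,\qquad 2k_*=1+\frac2\pi E(k_*), \tag{6}
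$$
*where $E(k)$ is the complete elliptic integral of the second kind with modulus $k$.*

The single-site estimate of Ref. [2] is independent of $m$ at leading order. Equation (5) confirms its linear law, but the true coefficient diverges as $|m|\to1$.

At $m=0$, the ground state has an Ising transition at $U=4$, beyond which particle-hole symmetry is broken [8]. By Eq. (6), the chain remains topological at all sufficiently low positive temperatures up to $U\approx4.54$. The broken phase has two kinds of domain wall. Those inside cells spoil the intracell string, while those between cells spoil the intercell string. The cheaper kind decides the phase, and Eq. (6) is the point where their energies agree.

*Bulk-boundary correspondence.—* Let $Q_l$ be the charge in the first $l$ cells of an open chain of $N$ cells. Following Ref. [2], normalize its parity by that of the ring:
$$
b_l=\lim_{N\to\infty}\frac{\langle(-1)^{Q_l}\rangle_{\rm OBC}}{|\langle(-1)^Q\rangle_{\rm PBC}|^{l/N}}. \tag{7}
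$$

**Theorem 4.** *If $\Lambda_+\ne\Lambda_-$, there is a constant $b>0$ such that, as $l\to\infty$,*
$$
b_l=[b+o(1)]\times\begin{cases}1,&\text{normal phase},\\ e^{-l/\ell_*},&\text{topological phase},\end{cases}\qquad \ell_*=\frac1{\ln(\Lambda_-/\Lambda_+)}.
$$
*As $U\uparrow U_c$, the length $\ell_*$ diverges at least as fast as $(U_c-U)^{-1}$. For small $\beta$ the exponent is exactly one.*

The boundary parity therefore vanishes precisely in the topological phase. Ref. [2] derived this statement from a gradient expansion. The length $\ell_*$ realizes, in an interacting Gibbs state, the hidden criticality described in Ref. [5].

*Observable consequences.—* Deep inside a long chain, the parity of $l$ consecutive cells decays as $[\Lambda_+/\Lambda(0)]^l$. Shifting the window by one site changes this to $[\Lambda_-/\Lambda(0)]^l$ (Sec. S5). Both averages can be read from the same occupation snapshots in the basis $c_j$. Their decay rates cross at $U_c$, so the transition can be located without measuring the global signal (4).

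*Conclusion.—* The transition found in Ref. [2] survives the thermodynamic limit and is unique in $U$ at every temperature. We have proved uniqueness in temperature only at weak coupling. The sign of $\langle T_X\rangle$ exactly on the critical surface, and the case of attractive interactions, remain open.

---

# Supplemental Material

Sections S1–S4 construct the transfer operator and control its spectrum. Section S5 proves Theorems 1 and 4, Sec. S6 proves Theorem 2, and Sec. S7 proves Theorem 3.

## S1. Transfer operator

We use a continuous-time quantum transfer matrix [9] in reflection positive form [10]. After a Jordan-Wigner transformation, write $n=\sigma^+\sigma^-$ and $\bar A=\sigma^xA\sigma^x$. Then
$$
I=\sum_{A\in\{1,\sigma^+,\sigma^-\}}A\otimes\bar A,\qquad P=\sum_{A\in\{n,\bar n\}}A\otimes\bar A .
$$
We call $I_j$ and $P_j$ *gates*, the matrices $A$ *labels*, and a product of gates a *word*.

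Expand $e^{-\beta H}$ in gates placed at ordered times in $[0,1]$. Each bond carries a finite sequence $\xi$ of times and labels, with weight $d(\xi)=(\beta t)^{\#I}(\beta v)^{\#P}$. We write $d_{\rm o}$ and $d_{\rm e}$ for the weights on odd and even bonds. Let $\mathcal H$ be the $L^2$ space of sequences, with Lebesgue measure on the ordered times. Let $\Omega$ be the indicator of the empty sequence.

A site with sequences $\xi$ on its left and $\xi'$ on its right contributes
$$
T_\theta(\xi,\xi')=\operatorname{tr}\Big[e^{-i\theta\sigma^z/2}\prod_{\text{time ordered}}\{\bar A:A\in\xi\}\cup\{A':A'\in\xi'\}\Big].
$$
Conjugation by $\sigma^x$ shows that this kernel is Hermitian for real $\theta$. Define
$$
M_\theta=d_{\rm e}^{1/2}T_\theta\, d_{\rm o}^{1/2},\qquad \mathcal T_\theta=M_\theta M_\theta^*,\qquad \mathcal T'_\theta=M_\theta^*M_\theta . \tag{S1}
$$
The kernel is bounded and the weights are integrable. Hence $M_\theta$ is Hilbert-Schmidt, and it is analytic in $\theta$ and in the square roots of $\beta t_j$ and $\beta v_j$. The operators $\mathcal T_\theta$ and $\mathcal T'_\theta$ are positive semidefinite, trace class and $2\pi$-periodic. They have the same nonzero spectrum.

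The winding $W(\xi)=\#\sigma^+-\#\sigma^-$ is conserved, and we call $W=0$ *neutral*. Let $Cf(\xi)=f(\bar\xi)$, where $\bar\xi$ has every label barred. Then
$$
CT_\theta C=T_{-\theta}=\overline{T_\theta},\qquad CT_\pi=-T_\pi C. \tag{S2}
$$
All $T_\theta$ therefore preserve the real Hilbert space $\{f:Cf=\bar f\}$, in which we work.

For an open chain,
$$
\operatorname{Tr}\big[e^{-i\sum\theta_x\hat n_x}e^{-\beta H}\big]=\langle\Omega,\mathcal T_{\theta_1}\cdots\mathcal T_{\theta_N}\Omega\rangle,\qquad Z_N^-=\langle\Omega,\mathcal T_\pi'^N\Omega\rangle. \tag{S3}
$$
On the ring, each closing hop carries a Jordan-Wigner factor $\pm(-1)^Q$. These factors cancel for even $W$. The neutral terms thus sum to $\operatorname{Tr}_{W=0}\prod_x\mathcal T_{\theta_x}$. Since $|T_\theta|\le T_0$ pointwise, the terms of winding $W$ contribute at most $Y_W=\operatorname{Tr}_W\mathcal T_0^N$ in modulus.

## S2. Positivity of words

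The first lemma is a version of the alternating circuit representation of six-vertex height functions [11,12]. We give a direct proof.

**Lemma 1.** *For every word $\mathsf w$ on an open chain, $\operatorname{Tr}[e^{-i\theta Q}\mathsf w]$ is a polynomial in $y=2\cos(\theta/2)$ with nonnegative coefficients.*

*Proof.* Draw the world lines of the sites as concentric circles. Let two neighboring circles touch at each gate, forming a four-valent vertex. Call the innermost face $F_0$ and the outermost face $F_1$.

Occupation histories correspond to integer heights $h$ on the faces, with $h(F_0)=0$ and increment $\sigma^z=\pm1$ across each edge. Then $h(F_1)=2Q$. At every vertex, at least one pair of opposite corners has equal heights. An $I$ vertex imposes no further condition. A $P$ vertex requires equality in both pairs.

We prove the claim for every planar diagram of such vertices, with vertex-free circles allowed and any two marked faces $F_0,F_1$. We also allow a weight $f\ge0$ that depends on the heights of faces adjacent to $F_0$ and is invariant under $h\to-h$. The induction is on the number of vertices, and then on the number of circles.

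Suppose a vertex has a corner in $F_0$. Let $F$ be the face at the opposite corner, and let $G,G'$ be the other two. Writing $[\cdot]$ for an indicator, the vertex weights are
$$
I:\ [h_G=h_{G'}]+[h_F=0][h_G\ne h_{G'}],\qquad P:\ [h_F=0][h_G=h_{G'}].
$$
For the first term of $I$, resolve the vertex so that $G$ and $G'$ merge. For the other terms, resolve it so that $F$ and $F_0$ merge. The remaining indicator can be absorbed into $f$, because $G$ and $G'$ are adjacent to $F_0$. Each resulting diagram has one vertex fewer.

Suppose instead that $F_0$ is bounded only by vertex-free circles. If $F_1=F_0$, the sum is a nonnegative constant. Otherwise one of these circles separates $F_0$ from $F_1$. The face $G$ just beyond it has height $\pm1$. Summing all heights on the near side gives the same nonnegative constant for both signs. Summing the two signs gives $e^{i\theta/2}+e^{-i\theta/2}=y$. What remains is a smaller diagram with marked faces $G,F_1$ and $f=1$. ∎

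The second lemma uses the cluster representation of six-vertex spins [13].

**Lemma 2.** *Let $\mathsf w$ be a word on an open chain.*

*(a) The trace of $\mathsf w$ times the charge parity of the first $2l$ sites is nonnegative.*

*(b) Suppose there are $2N$ sites. Interleave $\mathsf w$ with a sequence $\xi$, acting by $\bar A$ on the first site and by $A$ on the last. If $W(\xi)$ is even and nonzero, the resulting trace is at most $2\operatorname{Tr}[(-1)^Q\mathsf w]$.*

*Proof.* Introduce dual spins by $\sigma_j^z=(-1)^j\tau_{j-1}\tau_j$, with $\tau_0=1$ at time zero. A hop on bond $j$ flips $\tau_j$ and requires $\tau_{j-1}=\tau_{j+1}$. A $P$ gate requires the same equality. A boundary hop flips the two end spins. In both parts the number of boundary hops is even, so the dual histories are periodic. The parity of the first $2l$ sites is $\tau_0\tau_{2l}$.

Fix the histories of the odd dual spins. Cut the time line of each even dual spin into segments at its gates or boundary hops. The constraints from the gates equate certain segments. They therefore group the segments into clusters, each carrying one sign. In (a), the sum over signs is positive if $\tau_0$ and $\tau_{2l}$ lie in the same cluster at time zero, and it vanishes otherwise.

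For (b), let $k$ count the clusters that meet neither end. The sequence $\xi$ fixes the history of $\tau_0$, and that of $\tau_{2N}$ up to a sign. There are thus at most $2^{k+1}$ even histories.

Suppose there is at least one, and that no cluster meets both ends. Reverse all clusters that meet the right end. This respects every gate, and it reverses the boundary hops on the last site only. Charge conservation then gives $W=-W$, a contradiction.

Hence only odd histories with a cluster joining the ends contribute. Each of them contributes exactly $2^k$ to $\operatorname{Tr}[(-1)^Q\mathsf w]$, and all others contribute zero. ∎

## S3. Simplicity of the leading eigenvalue

Let $\Lambda(\theta)$ be the largest neutral eigenvalue of $\mathcal T_\theta$.

**Lemma 3.** *For $0\le\theta<\pi$, the eigenvalue $\Lambda(\theta)$ is simple in the neutral sector. At $\theta=\pi$, the largest eigenvalue in the neutral $C$-even sector is simple. In each case the eigenvector has nonzero overlap with $\Omega$. The same holds for $\mathcal T'_\theta$.*

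*Proof.* We use a cone argument of Perron-Frobenius type, which applies to both operators. Discard sequences and gates of zero weight. Here "the sector" means the real neutral subspace, restricted to $C=+1$ when $\theta\in\{0,\pi\}$.

*The cone.* Write $\xi=(g,\alpha)$, where $g$ lists the times and gate types and $\alpha$ lists the labels. Take a finite half chain of even length to the right of the bond, with words $\mathsf w_0,\dots,\mathsf w_k$. Define
$$
u(\alpha)=\operatorname{Tr}\big[e^{-i\theta Q}\,\mathsf w_k\bar A_{\alpha_k}\cdots\bar A_{\alpha_1}\mathsf w_0\big], \tag{S4}
$$
where the labels act on the first site. For fixed $g$, these countably many vectors generate a closed convex cone in a finite-dimensional space. Let $\mathcal V$ consist of the functions whose value at almost every $g$ lies in this cone. It is contained in the sector and contains $\Omega$.

The operator $\mathcal T_\theta$ preserves $\mathcal V$, because it adds two sites and some gates to the half chain. The inner product of two vectors (S4) is the twisted trace of a word on the glued chain. By Lemma 1, any two elements of $\mathcal V$ have nonnegative inner product.

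Removing the value at the empty sequence also preserves $\mathcal V$. Therefore, if $\phi$ is nonnegative on $\mathcal V$ and $\psi\in\mathcal V$, then
$$
\langle\phi,\psi\rangle\ge\langle\phi,\Omega\rangle\langle\Omega,\psi\rangle. \tag{S5}
$$

*Its span.* Call a neutral sequence *realizable* if it is produced by a periodic occupation history of some half chain, using only hops with $t_j>0$.

- If $m\neq0$, every neutral sequence is realizable. Take many particles and holes, bring the required occupation to the first site before each event, and restore the initial configuration at the end.
- If $m=0$ and the bond is intracell, only the labels $n,\bar n$ occur. Hops between the first two sites realize every sequence.
- If $m=0$ and the bond is intercell, the range of $\mathcal T_\theta$ is supported on sequences in which $\sigma^+$ and $\sigma^-$ alternate. The first site alone realizes these.

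In every case, neutral eigenvectors with nonzero eigenvalue are supported on realizable sequences.

In the real span of the vectors (S4), words may be replaced by polynomials in gates. These include $K_j=I_j-1$ when $t_j>0$. They also include every $P_j$, either as a gate or as $K_j^2$. Products of $P_j$ and $1-P_j$ give the projector onto any configuration together with its particle-hole conjugate.

Take a history that realizes $(g,\alpha)$ on at least four sites, with initial charge $q$. Implement its hops by the $K_j$, and insert these projectors before and after every hop and boundary event. Only this history and its conjugate survive. Given $g$, a history determines the labels, so the span contains
$$
e^{-i\theta q}\delta_\alpha+e^{i\theta q}\delta_{\bar\alpha}.
$$
Appending idle pairs of sites makes $q$ any integer. The choices $q=0,1$ show that the closed span of $\mathcal V$ contains every vector of the sector supported on realizable sequences.

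*Simplicity.* Let $\mathcal E$ be the leading eigenspace in the sector and $\Pi$ its projector. The eigenvalue is positive, since $\langle\Omega,\mathcal T_\theta\Omega\rangle>0$. As a limit of normalized powers of $\mathcal T_\theta$, the projector preserves $\mathcal V$. By the previous step, $\Pi\mathcal V=\mathcal E\cap\mathcal V$ spans $\mathcal E$.

Suppose $\phi\in\mathcal E$ is nonnegative on $\mathcal V$ and $\langle\phi,\Omega\rangle=0$. Then $\langle\phi,\mathcal T_\theta^N\Omega\rangle=0$ for all $N$. The vector $\mathcal T_\theta^N\Omega$ is a positive mixture of all vectors (S4) of length $2N$. Hence $\phi$ is orthogonal to each of them at almost every $g$, and so $\phi=0$. Thus every nonzero $\phi\in\mathcal E$ that is nonnegative on $\mathcal V$ has $\langle\phi,\Omega\rangle>0$.

If $\dim\mathcal E\ge2$, the closed pointed cone $\mathcal E\cap\mathcal V$ has a boundary point $\psi\neq0$. There is a supporting vector $0\ne\phi\in\mathcal E$ with $\langle\phi,\psi\rangle=0$. Both vectors are nonnegative on $\mathcal V$, so both have positive overlap with $\Omega$. This contradicts (S5).

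It remains to exclude a $C$-odd neutral eigenvector $\phi$ at $\theta=0$ whose eigenvalue is at least the leading even one. The kernel is nonnegative, so $|\phi|$ would be a leading even eigenvector. But $|\phi|$ vanishes at the empty sequence, which we have just excluded. ∎

Lemma 3 and (S3) identify $\Lambda_+$ and $\Lambda_-$ as the leading neutral $C$-even eigenvalues of $\mathcal T_\pi$ and $\mathcal T'_\pi$. By (S2), $\Lambda_-$ is also the leading neutral $C$-odd eigenvalue of $\mathcal T_\pi$, and it is simple in that sector.

Applying Lemma 1 to the open chain with either termination gives
$$
\Lambda(\theta)\ge\Lambda(\pi)=\max\Lambda_\pm\qquad\text{for all real }\theta. \tag{S6}
$$

## S4. Nonzero winding

**Lemma 4.** $\sum_{W\ne0}Y_W=O\big((\Lambda_+\Lambda_-)^{N/2}\big)$.

*Proof.* Cut the ring at a bond of either type, apply Lemma 2(b), and integrate over the sequence on that bond. Since $Z_N^\pm\le\Lambda_\pm^N$,
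$$
\sum_{W\ne0,\ W\text{ even}}Y_W=O\big(\min\Lambda_\pm^N\big). \tag{S7}
$$

For odd $W$ we use Majorana positivity [14]. Write
$$
c_j=\tfrac12 i^j(\gamma_j+i\gamma'_j),\qquad B_j=i\gamma_j\gamma_{j+1},\qquad B'_j=i\gamma'_j\gamma'_{j+1}.
$$
Up to a sign on the closing hop,
$$
K_j=\tfrac12(B_j+B'_j),\qquad 2P_j-1=B_jB'_j,\qquad(-1)^Q=\prod_{j\text{ odd}}B_jB'_j. \tag{S8}
$$
Replace the closing hop by $\frac12(sB_{2N}+s'B'_{2N})$, with $s,s'=\pm1$. Expanding in the interactions $\frac12v_jB_jB_j'$ gives
$$
\operatorname{Tr}[(-1)^Qe^{-\beta H}]=\int d\mu\,f(s)f(s'),\qquad\mu\ge0,
$$
where $f$ is a trace over one Majorana species. It is real, because the antilinear map $\gamma_j\to(-1)^j\gamma_j$ fixes every $B_j$. Write the result as $Z_{ee}+(s+s')Z_{eo}+ss'Z_{oo}$. The Cauchy-Schwarz inequality gives $Z_{eo}^2\le Z_{ee}Z_{oo}$.

Take $s=s'$. In terms with an odd number of closing hops, the Jordan-Wigner factor cancels the inserted parity. Therefore
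$$
2|Z_{eo}|=\sum_{W\text{ odd}}Y_W .
$$
The even terms give $Z_{ee}+Z_{oo}=\operatorname{Tr}_{W\text{ even}}\mathcal T_\pi^N$.

For $s=-s'$, the closing hop becomes $\pm(-1)^Q(\sigma^+\otimes\sigma^++\sigma^-\otimes\sigma^-)$, which inserts $C$. Hence $Z_{ee}-Z_{oo}=\operatorname{Tr}_{W\text{ even}}C\mathcal T_\pi^N$.

Thus $Z_{ee}$ and $Z_{oo}$ are the traces of $\mathcal T_\pi^N$ over the $C$-even and $C$-odd subspaces of even winding. Section S3 and (S7) give $Z_{ee}=O(\Lambda_+^N)$ and $Z_{oo}=O(\Lambda_-^N)$. This proves the bound for odd $W$. ∎

## S5. Bulk order parameter and boundary parity

*Proof of Theorem 1.* If $\Lambda_+\ne\Lambda_-$, the leading neutral eigenvalue is simple for every real $\theta$. It is therefore analytic [15], and its gap is uniform by periodicity. Choose a smooth unit eigenvector $\psi(\theta)$ in the real space.

By (S2), $C\psi(\theta)=\pm\psi(-\theta)$. The sign is constant in $\theta$, and it is positive at $\theta=0$. Hence $\psi(-\pi)=C\psi(\pi)=\chi\psi(\pi)$, and so
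$$
\psi(\theta+2\pi)=\chi\,\psi(\theta). \tag{S9}
$$

Put $\theta_x=a_0(x/N)$. In the neutral sector write $\mathcal T_{\theta_x}/\Lambda(\theta_x)=\Pi_x+S_x$, where $\Pi_x$ projects onto $\psi(\theta_x)$. Then $\Pi_xS_x=0$ and $\|S_x\|\le1-\delta$ for some $\delta>0$. Also $\|\Pi_{x+1}-\Pi_x\|=O(1/N)$, cyclically. Expand the trace of the product into three kinds of term.

- The term containing only projectors is a product of overlaps. Neighboring real unit vectors have overlap $1-O(N^{-2})$. By (S9), this term is $\chi^\nu[1+O(1/N)]$.
- The term containing no projector is $O((1-\delta)^N)$.
- In a mixed term, a run of $l$ factors $S$ between two projectors has norm $O(N^{-2})(1-\delta)^l$. A run has at most $N$ starting points. Terms with $k$ runs therefore sum to at most $(\text{const}/N)^k$, for a total of $O(1/N)$.

By Lemma 4 and (S6), nonzero winding gives an exponentially small relative correction. Dividing by the result for $a_0=0$ proves (3). Equation (4) follows because Riemann sums of analytic periodic functions converge exponentially. ∎

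*Proof of Theorem 4.* Equation (3) with $a_0=\pi$ shows that the denominator of (7) tends to $[\Lambda(\pi)/\Lambda(0)]^l$. Let $\psi_0$ and $\psi_+$ be the leading even eigenvectors at $\theta=0$ and $\theta=\pi$, chosen in their cones. By (S3),
$$
b_l=\frac{\langle\Omega,\mathcal T_\pi^l\psi_0\rangle}{\Lambda(\pi)^l\langle\Omega,\psi_0\rangle}
=\left[\frac{\langle\Omega,\psi_+\rangle\langle\psi_+,\psi_0\rangle}{\langle\Omega,\psi_0\rangle}+o(1)\right]\left(\frac{\Lambda_+}{\Lambda(\pi)}\right)^l .
$$
Lemma 2(a) says that every untwisted half chain vector is nonnegative on the cone at $\theta=\pi$. Thus (S5) gives $\langle\psi_+,\psi_0\rangle>0$, and the prefactor is positive.

The function $\ln(\Lambda_-/\Lambda_+)$ is analytic in $U$ and vanishes at $U_c$, which gives the lower bound on the divergence. For small $\beta$ the zero is simple, by (S12) below. ∎

The same positive overlap shows that the bulk string $\langle\psi_0,\mathcal T_\pi^l\psi_0\rangle/\Lambda(0)^l$ decays as $[\Lambda_+/\Lambda(0)]^l$. Using $\mathcal T'$ gives the statement for the shifted window.

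## S6. Uniqueness of the transition

We use the Griffiths-Ginibre inequalities for spin $\frac12$ [16]. Suppose $-H$ is a sum of products of $\mu^z$ Pauli matrices and products of $\mu^x$ Pauli matrices, all with nonnegative coefficients. Then, for any sets $A$ and $B$ of spins:

- $\langle\mu_A^z\rangle\ge0$ and $\langle\mu_A^z\mu_B^z\rangle\ge\langle\mu_A^z\rangle\langle\mu_B^z\rangle$;
- $\langle\mu^z_A\rangle$ is nondecreasing in every $z$ coupling and nonincreasing in every $x$ coupling.

On an open chain, represent the operators in (S8) by
$$
B_{2i-1}=\mu^z_{i-1}\mu^z_i,\qquad B_{2i}=\mu_i^x,
$$
and represent the $B'_j$ by a second Ising chain $\tilde\mu$. This is the Ashkin-Teller mapping [17]. It preserves the algebraic relations. Nontrivial monomials are traceless in both representations, so it also preserves thermal averages. The Hamiltonian has the required form, and
$$
(-1)^Q=\mu_0^z\mu_N^z\tilde\mu_0^z\tilde\mu_N^z. \tag{S10}
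$$

Put $r_\pm=\Lambda_\pm/\Lambda(0)$. These are the decay rates of (S10) for the two terminations. The intracell terms are $z$ couplings for $r_+$ and $x$ couplings for $r_-$. Hence $r_+$ is nondecreasing, and $r_-$ nonincreasing, in both $|m|$ and $U$.

*Proof of Theorem 2.* Let $R=\Lambda_+/\Lambda_-$. It is nondecreasing in $|m|$ and $U$. As a ratio of operator norms it is continuous, including at $(m,U)=(0,0)$, where it vanishes. By Lemma 3 it is analytic in each of $|m|$ and $U$ where that parameter is positive.

At $U=0$ and $|m|=1$ the bond types agree, so $R=1$. A nonconstant monotone analytic function is strictly monotone. Thus $R<1$ for $U=0$ and $|m|<1$.

Next let $U\to\infty$. Comparison with $m=U=0$ gives $r_-\le\tanh^2(\beta/2)<1$. In the other termination,
$$
\langle(-1)^Q\rangle\ge\prod_{j\text{ odd}}\langle2P_j-1\rangle .
$$
Each factor can only decrease if we set $m=0$ and remove the other intracell couplings. This leaves a system of at most four sites, in which $\langle P_j\rangle\to1$ as $U\to\infty$. Hence $r_+\to1$, and $R>1$ for large $U$.

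For $|m|\le1$, it follows that $R$ is strictly increasing in $U$. For $|m|<1$ it crosses $1$ exactly once, and the crossing point is continuous in $(\beta,m)$. For $|m|\ge1$ and $U>0$ we have $R>1$.

If $U_c$ were constant on an interval of $|m|$, analyticity would give $R=1$ for all $m$ at that value of $U$. This is impossible at $|m|=1$. Theorem 1 now converts the sign of $R-1$ into $\phi_W$. ∎

## S7. The critical temperature

We need the free fermion solution of the Ising chain [18]. Let
$$
-H=J\sum_{i=1}^n\mu^z_{i-1}\mu_i^z+h\sum_{i=1}^{n-1}\mu_i^x,\qquad\mu_0^z=1 .
$$
Let $\varepsilon_1,\dots,\varepsilon_n$ be the singular values of the $n\times n$ bidiagonal matrix $D_n$ with diagonal $J$ and superdiagonal $h$. Then
$$
\operatorname{Tr}e^{-\beta H}=\prod_k2\cosh\beta\varepsilon_k=:G_n^c,\qquad
\operatorname{Tr}\mu_n^ze^{-\beta H}=\prod_k2\sinh\beta\varepsilon_k=:G_n^s. \tag{S11}
$$

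### High temperature: Theorem 3(a)

Put $U=u\beta$. Repeat Sec. S1 for $-H=\sum_j(t_jK_j-\frac12v_j\sigma_j^z\sigma_{j+1}^z)$, which differs from (2) by a constant and has the same $R$. The labels are now $\sigma^\pm$, with weight $\beta t_j$, and $\sigma^z$, with weight $u\beta^2/4$ on intracell bonds. The operator $C$ acquires a minus sign for each $\sigma^z$.

A neutral sequence has an even number of hops, so the neutral part of $M_\pi$ is analytic in $\beta$ and $\sqrt u$. Since $T_\pi(\emptyset,\emptyset)=0$,
$$
M_\pi=\beta\big(|\Omega\rangle\langle p|+|p'\rangle\langle\Omega|\big)+O(\beta^2).
$$
The vectors $p,p'$ are $C$-odd and supported on sequences with two hops or one $\sigma^z$. Two hops have two label orders, time volume $\frac12$ and $|T_\pi|=1$. A single $\sigma^z$ has $|T_\pi|=2$. Therefore $\|p\|^2=m^2+u$ and $\|p'\|^2=1$.

On the neutral even sector, $\beta^{-2}\mathcal T_\pi$ and $\beta^{-2}\mathcal T'_\pi$ thus extend analytically to $\beta=0$. There they equal $(m^2+u)|\Omega\rangle\langle\Omega|$ and $|\Omega\rangle\langle\Omega|$. By perturbation theory and (S3), $R$ is analytic near $(\beta,u)=(0,1-m^2)$.

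At fixed $u$, the change $\beta\to-\beta$ only reverses the hopping signs, which does not affect $Z_N^\pm$. Hence
$$
R=m^2+u+O(\beta^2). \tag{S12}
$$
The implicit function theorem gives $U_c=\beta u_c(\beta)$, with $u_c$ analytic and $u_c=1-m^2+O(\beta^2)$. ∎

### Low temperature: Theorem 3(b,c)

For $r_+$, add an infinite field along $\tilde\mu^z$, which can only increase (S10). This leaves the Ising chain with $(J,h)=(\eta/2,1/2)$. The test vector with components $(-\eta)^{k-1}$ shows that $\min_k\varepsilon_k\le\eta^N/2$. By (S11), the string is at most $\beta\eta^N/2$, so $r_+\le\eta$.

For $r_-$, the average of (S10) is at least $\langle\mu_0^z\mu_N^z\rangle^2$. Add an infinite field along $\tilde\mu^x$, which can only decrease this quantity. This leaves the Ising chain with $(J,h)=(1/2,\eta/2)$, whose singular values are all at least $(1-\eta)/2$. Hence $r_-\ge\tanh^2[\beta(1-\eta)/2]$, proving (b).

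By the proof of (a), $U_c$ increases strictly from zero on some interval $(0,\beta_0]$. By (b) and continuity, it has a positive lower bound on $[\beta_0,\infty)$. For $U$ below that bound, the equation $U_c(\beta,m)=U$ has exactly one solution. Inverting (a) gives (5), proving (c). ∎

### The case $m=0$: Theorem 3(d)

Put $J=U/4$ and drop the constant in $H$, so that $-H=\sum_{j\text{ even}}K_j-J\sum_{j\text{ odd}}\sigma_j^z\sigma_{j+1}^z$. The particle number on each intercell bond is conserved. A singly occupied bond is an Ising spin with $h=1$, as in Ref. [8]. An empty or full bond consists of two equal frozen spins. The end sites of an open chain of whole cells are also frozen.

Frozen spins $\sigma,\sigma'$ that enclose $n-1$ singly occupied bonds delimit a segment with trace $\frac12(G_n^c-\sigma\sigma'G_n^s)$. Its charge parity is $-\sigma\sigma'$, so its twisted trace is $\frac12(G_n^s-\sigma\sigma'G_n^c)$. As a matrix in $(\sigma,\sigma')$, this has eigenvalue $G_n^s$ on $(1,1)$ and $-G_n^c$ on $(1,-1)$.

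Let $G^{c,s}(x)=\sum_{n\ge1}G_n^{c,s}x^n$. Summing over decompositions into segments gives
$$
\sum_{N\ge1}Z_N^+x^N=\frac{2G^s(x)}{1-G^s(x)},\qquad
\sum_{N\ge1}\tilde Z_N^-x^N=\frac{2G^c(x)}{1+G^c(x)}. \tag{S13}
$$
Here $\tilde Z_N^-$ is the trace over $N$ cells with the parity of the sites $2,\dots,2N-1$ inserted. It equals $\langle f,\mathcal T_\pi'^{N-1}f\rangle$, where $f$ is the vector of one untwisted site. By Lemma 2(a) and (S5), $f$ has positive overlap with the leading even eigenvector. The radii of convergence in (S13) are therefore $1/\Lambda_+$ and $1/\Lambda_-$.

Now fix $J>1$, and let $\varepsilon(k)=|1+Je^{ik}|$. An overbar will denote the average over $k$. Let $\rho_+>\rho_-$ be the roots of $\rho^2-(\omega^2+J^2+1)\rho+J^2$. The three-term recursion for the determinant gives
$$
\det(\omega^2+D_n^TD_n)=\alpha\rho_+^n+(1-\alpha)\rho_-^n,\qquad\alpha=\frac{\rho_+-1}{\rho_+-\rho_-}\in(0,1]. \tag{S14}
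$$
Also $\rho_-/\rho_+\le J^{-2}$, $1-\alpha=O(\omega^{-2})$, and $\ln\rho_+=\overline{\ln(\omega^2+\varepsilon^2)}$.

Insert (S14) into the product formulas for $\cosh$ and $\sinh$. This gives $G_n^{c}=\lambda_c^na_n^c$ and $G_n^s=\lambda_s^na_n^s$, where
$$
\ln\lambda_c=\overline{\ln2\cosh\beta\varepsilon},\qquad\ln\lambda_s=\overline{\ln2\sinh\beta\varepsilon},\qquad
a_n=\prod_{\omega>0}\big[\alpha+(1-\alpha)(\rho_-/\rho_+)^n\big].
$$
The frequencies are half-odd-integer multiples of $\pi/\beta$ for $a^c$, and integer multiples for $a^s$. Expanding the product shows that, in both cases,
$$
0\le a_n-a_\infty\le a_1J^{-2(n-1)} .
$$
Jensen's inequality gives $\bar\varepsilon>\exp\overline{\ln\varepsilon}=J$. Since $G_1^c=2\cosh\beta J$ and $G_1^s=2\sinh\beta J$, both values of $a_1$ tend to zero as $\beta\to\infty$.

In the variable $z=\lambda x$, each series consequently continues to $|z|\le J$ as
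$$
G=\frac{a_\infty z}{1-z}+O(a_1).
$$
For large $\beta$, Rouché's theorem shows that each function in (S13) has exactly one pole in this disk. The poles lie at $z=1-a_\infty^s[1+o(1)]$ and $z=1+a_\infty^c[1+o(1)]$, respectively. Thus
$$
\ln R=(a_\infty^c+a_\infty^s)[1+o(1)]-\overline{\ln\coth\beta\varepsilon}. \tag{S15}
$$
The last average is $e^{-2\beta(J-1)+o(\beta)}$. Replacing the frequency sums by integrals gives $a_\infty^{c,s}=e^{-\beta\Delta+o(\beta)}$, with
$$
\Delta=-\frac1\pi\int_0^\infty\ln\alpha\,d\omega=\lim_{n\to\infty}\Big(n\bar\varepsilon-\sum_{k=1}^n\varepsilon_k\Big).
$$
The second equality follows from (S14) and $\varepsilon=\pi^{-1}\int_0^\infty\ln(1+\varepsilon^2/\omega^2)\,d\omega$.

By (S14), the singular values are $\varepsilon(k_j)$, where $nk_j+\arg(1+Je^{ik_j})=\pi j$ for $j=1,\dots,n$. The values $j=0$ and $j=n+1$ correspond to $k=0$ and $k=\pi$. The trapezoid rule then gives
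$$
\Delta=J-\frac1\pi\int_0^\pi\frac{J^2+J\cos k}{\varepsilon(k)}\,dk=J\Big[1-\frac2\pi E(1/J)\Big].
$$

By (S15), the chain is topological at large $\beta$ if $\Delta>2(J-1)$, and normal if $\Delta<2(J-1)$. With $k=1/J$, equality reads $2k=1+\frac2\pi E(k)$. The left side increases and the right side decreases, and they cross once in $(0,1)$, at $k_*\approx0.880$. Theorem 2 now gives (6). ∎
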